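\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Main results}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tlo}{\underline{T}}
\newcommand{\Thi}{\overline{T}}

\title[Log-Sobolev inequalities for oscillator chains: a short proof]
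{A short proof of the log-Sobolev inequalities for boundary-driven anharmonic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu recently proved two logarithmic Sobolev inequalities for the steady state of
a weakly anharmonic chain of $N$ oscillators between two thermostats: a
full-gradient inequality with a constant independent of $N$, and a boundary
space-time inequality on the time scale $N^3$. We give a short proof of both,
including the entropy estimate between transition kernels. One Lyapunov matrix
controls the linearized dynamics. Subtracting the harmonic chain and shifting
its Gaussian endpoint then gives a Harnack inequality, with no control problem
to solve. The argument also shows that the space-time inequality and entropy
decay at rate $N^{-3}$ need no hypothesis on third derivatives of the potential.
\end{abstract}

\maketitle

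\section{Introduction}

A chain of oscillators held between two heat baths is a basic model of a heat
conductor. Its non-equilibrium steady state (NESS) has in general no explicit
density, and noise and friction reach the bulk only through the Hamiltonian
dynamics. For $N\ge2$ and $z=(q,p)\in\R^N\times\R^N$, we consider
\begin{equation}\label{eq:SDE}
  \dd q=p\dd t,\qquad
  \dd p=-\nabla V_N(q)\dd t-\Gamma p\dd t
        +\sum_{i\in\partial}\sqrt{2\gamma T_i}\,e_i\dd\omega^i .
\end{equation}
Here $\partial=\{1,N\}$, $\Gamma=\gamma\sum_{i\in\partial}e_ie_i^\top$ with
$\gamma>0$, and $\omega^1,\omega^N$ are independent Brownian motions. The
potential is $V_N(q)=\frac12q^\top Kq+W_N(q)$, with $W_N$ small. The main
example is the \emph{homogeneous pinned chain}
\begin{equation}\label{eq:homogeneous}
  K=(\nu+2\kappa)I-\kappa S,\qquad (Sq)_j=q_{j-1}+q_{j+1},\qquad
  q_0=q_{N+1}=0,\qquad \nu,\kappa>0 .
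\end{equation}
Let $\pi_N$ be the NESS, and let $\cP_t^*f$ be the density at time $t$,
relative to $\pi_N$, of the chain started from $f\pi_N$. Lu \cite{Lu} answered
two questions about this model.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \emph{Does $\pi_N$ concentrate uniformly in $N$?} This asks for a
logarithmic Sobolev inequality (LSI) with the Fisher information
$\cI_{\mathrm{full}}$ in all $2N$ directions.
\item \emph{How long do the thermostats take to dissipate half of the entropy?}
This asks for a space-time LSI with the Fisher information $\cI_\partial$ in the
two boundary momenta.
\end{enumerate}
Our purpose is to give a simpler proof of these answers.

\begin{informaltheorem}[informal]
Let
\[
  \delta_N=\sup_q\norm{\nabla^2W_N(q)},\qquad
  \Lambda_N=\sup_q\sup_{|v|=1}\norm{\partial_v\nabla^2W_N(q)}_{\HS},
\]
in the operator and Hilbert--Schmidt norms. If $\delta_N$ is small compared
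with the relaxation rate of the harmonic chain, then the following hold with
constants independent of $N$.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item $\Ent_{\pi_N}(f)\le C_{\mathrm{LSI}}\,\cI_{\mathrm{full}}(f)$.
\item For the homogeneous chain,
$\Ent_{\pi_N}(f)\le2\int_0^{T_*}\cI_\partial(\cP_t^*f)\dd t$, where
\[
  T_*\le CN^3\bigl[1+\log\bigl(2+(N^3\Lambda_N)^2\bigr)\bigr].
\]
\end{enumerate}
In fact \textup{(B)} holds with $T_*\le CN^3$, even if $\Lambda_N=\infty$.
\end{informaltheorem}

Results (A) and (B) are Lu's; the last sentence goes beyond \cite{Lu}. The
original proof imports an $O(N^3)$ Gramian bound from \cite{Men} and deduces a
relaxation theorem from it. It then solves a boundary control problem by time
reversal, orthonormalizes the controls, and proves two separate perturbation
lemmas for the linearized flow. Three observations shorten this.

First, all we need about the linearized flow follows from one differential
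inequality (Lemma~\ref{lem:propagator}). The Gramian bound itself is a
summation by parts (Lemma~\ref{lem:gramian}).

Second, no controls have to be constructed. Noise and friction act on the same
coordinates, so the covariance of the harmonic chain becomes comparable to the
identity as soon as the chain has relaxed. Its endpoint is therefore a
well-conditioned Gaussian coordinate. Subtracting the harmonic chain leaves an
ordinary differential equation, and the required estimates come from
differentiating that equation (Lemma~\ref{lem:coordinates}).

Third, a Gaussian shift applied with both signs gives a Harnack inequality by
Cauchy--Schwarz (Lemma~\ref{lem:shift}). This inequality contains the entropy
estimate between transition kernels, and with (A) it gives hypercontractivity,
hence (B).

Section~\ref{sec:model} states the results. Section~\ref{sec:harmonic} treats
the harmonic chain, and Sections~\ref{sec:lsi} and~\ref{sec:stlsi} prove (A)
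and (B). Section~\ref{sec:free} removes $\Lambda_N$ and is not needed for (A)
or (B). The appendices contain the Gaussian lemma and the proofs of two
standard facts. No result of \cite{Lu} or \cite{Men} is used.

\subsection*{Related work}
The harmonic NESS was computed by Rieder, Lebowitz and Lieb \cite{RLL}. For
existence and ergodicity of anharmonic chains at fixed $N$, see
\cite{EPR,CEHR}. Menegaki \cite{Men} obtained rates polynomial in $N$ for weak
anharmonicity, and Becker and Menegaki \cite{BM} showed that the harmonic
spectral gap has order $N^{-3}$. Porretta and Redaelli \cite{PR} derive
gradient estimates for oscillator chains from a maximum principle.

The closest work is \cite{Lu}, and we keep two of its ideas. One is to derive
(A) from Gross's inequality and a boundary estimate for the adjoint propagator;
Lemma~\ref{lem:propagator} merges the two energy computations used there. The
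other is to compare transition laws by conditioning on all but $2N$ Gaussian
coordinates and changing variables in those.

The remaining tools also have precedents. Lemma~\ref{lem:gramian} uses a
discrete multiplier in the spirit of Infante and Zuazua \cite{IZ}. We condition
on the Ornstein--Uhlenbeck bridge, as Goldys and Maslowski \cite{GM} do to bound
transition densities. The densities in Lemma~\ref{lem:shift} are those of
Ramer's formula \cite{Ram} in finite dimension. The route from a Harnack
inequality and contraction to hypercontractivity and entropy decay is due to
Wang \cite{W97,W17}; for its last step see also Salez \cite{Sal}. The Harnack
inequality of \cite{W17} requires the nonlinearity to lie in the range of the
noise, which fails here.

\subsection*{Use of AI tools}
This manuscript, including its proofs, was produced by an AI model.

\section{The model and main results}\label{sec:model}

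\subsection{Setting}
The matrix $K$ is symmetric and tridiagonal, with $K_{j,j+1}\ne0$ for all $j$.
The function $W_N$ is smooth, with tridiagonal Hessian. We assume
\[
  0<m_0I\le K\le M_0I,\qquad 0<\Tlo\le T_1,T_N\le\Thi .
\]
For \eqref{eq:homogeneous} we take $m_0=\nu$ and $M_0=\nu+4\kappa$. The
constants $C$, which may change from line to line, and the small thresholds
$\theta_0>0$ depend only on $m_0,M_0,\gamma,\Tlo,\Thi$. The energy norm and the
harmonic Gramian are
\[
  \norm{z}_E^2=q^\top Kq+|p|^2,\qquad
  G_N=\int_0^\infty e^{tA^0}e^{t(A^0)^\top}\dd t,\qquad
  A^0=\begin{pmatrix}0&I\\-K&-\Gamma\end{pmatrix}.
\]
The integral converges, as we check in Section~\ref{sec:harmonic}.

\begin{assump}[Admissible perturbation]\label{ass:A}
The bonds $\partial_{q_j}\partial_{q_{j+1}}V_N$ vanish nowhere, and
$\delta_N\norm{G_N}\le\theta_0$.
\end{assump}

This is implied by the admissibility assumption of \cite{Lu}. Let $\cP_t$ be
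the semigroup of \eqref{eq:SDE} and $\cP_t(z,\cdot)$ its kernel.

\begin{prop}[Steady state]\label{prop:ness}
Under Assumption~\ref{ass:A} there is a unique invariant probability measure
$\pi_N$. It has a smooth positive density, and $\cP_t(z,\cdot)\to\pi_N$ weakly
as $t\to\infty$, for every $z$.
\end{prop}

We write $\Ent_\mu(g)=\int g\log\bigl(g/\int g\dd\mu\bigr)\dd\mu$, and
$\mathsf{KL}$ for relative entropy. Norms $\norm{\cdot}_r$ and
$\norm{\cdot}_{2\to4}$ refer to the spaces $L^r(\pi_N)$. Put
$|\nabla_\partial u|^2=\gamma\sum_{i\in\partial}T_i(\partial_{p_i}u)^2$. For a
probability density $f$ relative to $\pi_N$, let
\[
  \cI_{\mathrm{full}}(f)=4\int|\nabla\sqrt f|^2\dd\pi_N,\qquad
  \cI_\partial(f)=4\int|\nabla_\partial\sqrt f|^2\dd\pi_N .
\]
Both quadratic forms are closed from $C_c^\infty$ in $L^2(\pi_N)$, and equal
$+\infty$ outside their domains. By Jensen's inequality,
$\Ent_{\pi_N}(\cP_t^*f)$ is nonincreasing in $t$.

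\begin{lemma}[Entropy dissipation]\label{lem:dissipation}
If $\Ent_{\pi_N}(f)<\infty$, then
\[
  \Ent_{\pi_N}(f)-\Ent_{\pi_N}(\cP_t^*f)\le\int_0^t\cI_\partial(\cP_s^*f)\dd s .
\]
\end{lemma}

These two facts are standard. Proofs are included in
Appendix~\ref{app:standard}.

\subsection{The dimension-free full-gradient LSI}

\begin{theorem}[Lu]\label{thm:A}
Under Assumption~\ref{ass:A}, every density $f$ satisfies
\[
  \Ent_{\pi_N}(f)\le C_{\mathrm{LSI}}\,\cI_{\mathrm{full}}(f),\qquad
  C_{\mathrm{LSI}}=\Thi\max\{1,m_0^{-1}\}.
\]
\end{theorem}

\subsection{The boundary space-time LSI}

\begin{assump}[Weak anharmonicity]\label{ass:B}
The matrix $K$ is given by \eqref{eq:homogeneous}, and
$N^3\delta_N\le\theta_0$.
\end{assump}

For a small enough threshold this implies Assumption~\ref{ass:A}, because
$\delta_N<\kappa$ and $\norm{G_N}\le CN^3$ by Lemma~\ref{lem:gramian}.

\begin{theorem}[Lu]\label{thm:B}
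Suppose that Assumption~\ref{ass:B} holds and $\Lambda_N<\infty$. Let $f$ denote
any density of finite entropy.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is $\tau_c>0$, depending only on $\nu,\kappa,\gamma,\Tlo,\Thi$,
such that for $T_c=\tau_cN^3$ and all $z,z'$,
\[
  \mathsf{KL}\bigl(\cP_{T_c}(z',\cdot)\mid\cP_{T_c}(z,\cdot)\bigr)
  \le C\bigl[1+(N^3\Lambda_N)^2\bigr]\norm{z-z'}_E^2 .
\]
\item There is $T_*\le CN^3[1+\log(2+(N^3\Lambda_N)^2)]$, independent of $f$,
such that
\[
  \Ent_{\pi_N}(f)\le2\int_0^{T_*}\cI_\partial(\cP_t^*f)\dd t .
\]
\item If $\sup_NN^3\Lambda_N<\infty$, there are $\tau_*,c_*>0$, depending only
on this supremum and on $\nu,\kappa,\gamma,\Tlo,\Thi$, such that for all $N$
and $t\ge0$,
\begin{equation}\label{eq:uniform}
  \Ent_{\pi_N}(f)\le2\int_0^{\tau_*N^3}\cI_\partial(\cP_s^*f)\dd s,\qquad
  \Ent_{\pi_N}(\cP_t^*f)\le2e^{-c_*t/N^3}\Ent_{\pi_N}(f).
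\end{equation}
\end{enumerate}
\end{theorem}

The method also gives the following strengthening of (ii) and (iii).

\begin{theorem}[No third derivatives]\label{thm:C}
Under Assumption~\ref{ass:B} alone, there are $\tau_*,c_*>0$, depending only on
$\nu,\kappa,\gamma,\Tlo,\Thi$, such that $\norm{\cP_{\tau_*N^3}}_{2\to4}\le1$
and \eqref{eq:uniform} holds.
\end{theorem}

\section{Estimates for harmonic chains}\label{sec:harmonic}

From now on we use the coordinates $x=(K^{1/2}q,p)$, in which
$|x|=\norm{z}_E$, and keep the notation $\cP_t,\pi_N$. Equation \eqref{eq:SDE}
becomes
\[
  \dd X=\bigl(AX+F(X)\bigr)\dd t+B\dd\omega,\qquad
  A=\begin{pmatrix}0&K^{1/2}\\-K^{1/2}&-\Gamma\end{pmatrix},\qquad
  F(x)=\begin{pmatrix}0\\-\nabla W_N(q)\end{pmatrix},
\]
where $B$ has columns $(0,\sqrt{2\gamma T_i}\,e_i)$, $i\in\partial$. The
Jacobian matrix of $F$ satisfies
\begin{equation}\label{eq:F}
  \norm{\nabla F}\le\varepsilon:=\delta_N/\sqrt{m_0},\qquad
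  \norm{\partial_v\nabla F}_{\HS}\le\Lambda_N|v|/m_0 .
\end{equation}
Friction and noise are related by
\begin{equation}\label{eq:FD}
  \cD:=-(A+A^\top)=\diag(0,2\Gamma),\qquad \Tlo\,\cD\le BB^\top\le\Thi\,\cD .
\end{equation}
In particular $\norm{e^{tA}}\le1$. The covariance of the harmonic chain is
$Q_t=\int_0^te^{sA}BB^\top e^{sA^\top}\dd s$. Since
$\int_0^te^{sA}\cD e^{sA^\top}\dd s=I-e^{tA}e^{tA^\top}$, \eqref{eq:FD} gives
\begin{equation}\label{eq:Q}
  \Tlo\bigl(1-\norm{e^{tA}}^2\bigr)I\le Q_t\le\Thi I .
\end{equation}

The matrix $A$ has no eigenvalue $\mathrm i\sigma$ with $\sigma\in\R$. Indeed,
an eigenvector would satisfy $\Gamma p=0$, $p=\mathrm i\sigma q$ and
$Kq=\sigma^2q$. Then $\sigma\ne0$, so $q_1=0$, and the three-term recursion
forces $q=0$. Hence $e^{tA}$ decays exponentially, and
\[
  G=\int_0^\infty e^{tA}e^{tA^\top}\dd t\qquad\text{solves}\qquad AG+GA^\top=-I .
\]
As $A$ and $A^0$ are conjugate by $\diag(K^{1/2},I)$, we have
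$C^{-1}\norm{G_N}\le\norm G\le C\norm{G_N}$.

\begin{lemma}[Gramian bound]\label{lem:gramian}
For the homogeneous chain, with $H=\diag(4I-S^2,4I-S^2)$,
\begin{equation}\label{eq:multiplier}
  \int_0^\infty|H^{1/2}e^{tA}x|^2\dd t\le CN|x|^2\quad(x\in\R^{2N}),
  \qquad\text{and}\qquad\norm G\le CN^3 .
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{tA}x=(K^{1/2}q(t),\dot q(t))$, so that $\ddot q=-Kq-\Gamma\dot q$.
The energy identity
$\frac{\mathrm d}{\mathrm dt}|e^{tA}x|^2=-2\gamma(\dot q_1^2+\dot q_N^2)$ bounds
$\dot q_1$ and $\dot q_N$ in $L^2(0,\infty)$ by $C|x|$. The data $A^{-1}x$ and
$Ax$ have norm at most $C|x|$, and give solutions with momenta $q$ and
$\ddot q$. So the same bound holds for $q_i$ and $\ddot q_i$, $i\in\partial$. By
the equations of motion at the sites $1$ and $N$, it also holds for $q_2$ and
$q_{N-1}$.

Set
\[
  d_j=q_j^2-q_{j-1}q_{j+1},\qquad
  J=\sum_{j=1}^{N-1}j\,(\dot q_jq_{j+1}-\dot q_{j+1}q_j).
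\]
Apart from friction, the $j$th bracket has time derivative
$\kappa(d_{j+1}-d_j)$. Summation by parts gives
\[
  \dot J=-\kappa\sum_{j=1}^Nd_j+\kappa Nq_N^2-\gamma\dot q_1q_2
         +\gamma(N-1)\dot q_Nq_{N-1}.
\]
We have $|J|\le CN|x|^2$ at all times, and
$q^\top(4I-S^2)q=2\sum_jd_j+q_1^2+q_N^2$. Integrating in time, we get
\[
  \int_0^\infty q^\top(4I-S^2)q\dd t\le CN|x|^2 .
\]
The datum $Ax$ gives the same estimate for $\dot q$. Since $K$ commutes with
$S$, the first claim follows.

The eigenvalues of $4I-S^2$ are $4\sin^2\frac{k\pi}{N+1}\ge4N^{-2}$, for
$1\le k\le N$. Thus $\int_0^\infty|e^{tA}x|^2\dd t\le CN^3|x|^2$. The isometry
$p\mapsto-p$ conjugates $A$ to $A^\top$, so $x^\top Gx\le CN^3|x|^2$.
\end{proof}

We now fix a time scale $\tau\ge\norm G$. Under Assumption~\ref{ass:A} take
$\tau=\norm G$. Under Assumption~\ref{ass:B} take $\tau=CN^3$, with the constant
of Lemma~\ref{lem:gramian}. In both cases $\varepsilon\tau\le C\theta_0$, and we
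choose $\theta_0$ so that
\begin{equation}\label{eq:small}
  \varepsilon\tau\le\Tlo/(120\,\Thi).
\end{equation}

\section{Proof of the dimension-free full-gradient LSI}\label{sec:lsi}

\begin{lemma}[Linearized flow]\label{lem:propagator}
Let $E_t$ be a continuous path of matrices with $\norm{E_t}\le\varepsilon$, and
let $U(t,s)$ be the propagator of $\dot y=(A+E_t)y$. For $0\le s\le t$ and
$v\in\R^{2N}$,
\[
  \norm{U(t,s)}\le\sqrt2\,e^{-(t-s)/(8\tau)},\qquad
  \int_0^t|B^\top U(t,s)^\top v|^2\dd s\le2\Thi|v|^2 .
\]
\end{lemma}

\begin{proof}
The matrix $M=I+G/\tau$ satisfies $I\le M\le2I$ and $AM+MA^\top=-\cD-I/\tau$.
The vector $w(r)=U(t,t-r)^\top v$ solves $\dot w=(A+E_{t-r})^\top w$. Since
$4\varepsilon\le1/(2\tau)$,
\[
  \frac{\mathrm d}{\mathrm dr}\,w^\top Mw
  \le-w^\top\cD w-\Bigl(\frac1\tau-4\varepsilon\Bigr)|w|^2
  \le-\frac{|B^\top w|^2}{\Thi}-\frac{w^\top Mw}{4\tau}.
\]
The last term gives the first bound. Integrating the preceding term gives the
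second.
\end{proof}

The difference of two solutions $X,X'$ driven by the same noise solves such an
equation, with $E_t$ the mean of $\nabla F$ over the segment from $X_t$ to
$X_t'$. Hence
\begin{equation}\label{eq:contraction}
  |X_t-X_t'|^2\le2e^{-t/(4\tau)}|X_0-X_0'|^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Gross's inequality on Wiener space \cite{Gro,CHL} states that
$\Ent(\Xi^2)\le2\E\int_0^t|D_s\Xi|^2\dd s$ for every functional
$\Xi\in\mathbb D^{1,2}$ of $(\omega_s)_{s\le t}$, where $D$ is the Malliavin
derivative. Our drift is $C^1$ and Lipschitz, so $X_t\in\mathbb D^{1,2}$ and
$D_sX_t=U(t,s)B$, with $E_r=\nabla F(X_r)$ \cite[Theorem~2.2.1]{Nua}. Let
$u\in C^1$ be bounded with bounded gradient, and take $\Xi=u(X_t)$. Applying
Lemma~\ref{lem:propagator} to each path gives
\[
  \Ent_{\cP_t(x,\cdot)}(u^2)
  \le2\E\int_0^t|B^\top U(t,s)^\top\nabla u(X_t)|^2\dd s
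  \le4\Thi\,\E|\nabla u(X_t)|^2 .
\]
Letting $t\to\infty$, we obtain
\begin{equation}\label{eq:LSI}
  \Ent_{\pi_N}(u^2)\le4\Thi\int|\nabla_xu|^2\dd\pi_N .
\end{equation}
By Fatou's lemma this extends from $C_c^\infty$ to the domain of the closed
form. Take $u=\sqrt f$ and use
$|\nabla_xu|^2\le\max\{1,m_0^{-1}\}|\nabla_zu|^2$.
\end{proof}

\section{Proof of the boundary space-time LSI}\label{sec:stlsi}

\subsection{Subtracting the harmonic chain}
Put $T_c=8\tau$ and $Q=Q_{T_c}$. Lemma~\ref{lem:propagator} with $E=0$ gives
$\norm{e^{T_cA}}^2\le2e^{-2}<\frac12$, so $\frac12\Tlo I\le Q\le\Thi I$ by
\eqref{eq:Q}. Let $Y_t=\int_0^te^{(t-s)A}B\dd\omega_s$ be the harmonic chain
started at $0$. For $t\le T_c$, define
\begin{equation}\label{eq:bridge}
  \xi=Q^{-1/2}Y_{T_c},\qquad
  \Psi_t=\E[Y_t\xi^\top]=Q_te^{(T_c-t)A^\top}Q^{-1/2},\qquad
  \beta_t=Y_t-\Psi_t\xi .
\end{equation}
The vector $\xi$ is standard Gaussian. The bridge $\beta$ is jointly Gaussian
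with $\xi$ and uncorrelated with it, so the two are independent.

\begin{lemma}[Endpoint map]\label{lem:coordinates}
For each realization of $\beta$ there is a smooth map $\phi$ such that the
solution started at $x$ satisfies
$X_{T_c}=Q^{1/2}\bigl(\xi+\phi(x,\xi)\bigr)$. For all unit vectors $v$ in the
space of $(x,\xi)$,
\[
  \norm{\partial_x\phi}\le C,\qquad
  \norm{\partial_\xi\phi}\le\tfrac15,\qquad
  \norm{\partial_v\partial_\xi\phi}_{\HS}\le C\tau\Lambda_N .
\]
\end{lemma}

\begin{proof}
The remainder $R=X-Y$ solves the ordinary differential equation
\[
  \dot R=AR+F(X),\qquad X=R+\beta+\Psi\xi,\qquad R_0=x .
\]
For fixed $\beta$ it depends smoothly on $(x,\xi)$, and we set
$\phi=Q^{-1/2}R_{T_c}$. Differentiating the equation gives, with
$E_s=\nabla F(X_s)$,
\begin{equation}\label{eq:derivatives}
\begin{gathered}
  \partial_xR_t=U(t,0),\qquad
  \partial_\xi R_t=\int_0^tU(t,s)E_s\Psi_s\dd s,\\
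  \partial_v\partial_\xi R_t=\int_0^tU(t,s)\,(\partial_vE_s)\,\partial_\xi X_s\dd s .
\end{gathered}
\end{equation}
We have $\int_0^t\norm{U(t,s)}\dd s\le12\tau$ by Lemma~\ref{lem:propagator},
and $\norm{\Psi_s}\le\Thi(2/\Tlo)^{1/2}$. The first line of
\eqref{eq:derivatives} therefore gives $\norm{\partial_x\phi}\le C$ and, by
\eqref{eq:small},
$\norm{\partial_\xi\phi}\le24\varepsilon\tau\Thi/\Tlo\le\frac15$. It also gives
$\norm{\partial_xX_s}+\norm{\partial_\xi X_s}\le C$. Then
$\norm{\partial_vE_s}_{\HS}\le C\Lambda_N$ by \eqref{eq:F}, and the second line
gives the last bound.
\end{proof}

\subsection{A Harnack inequality}

\begin{prop}\label{prop:harnack}
For all $x,x'$ and all bounded measurable $g\ge0$,
\begin{equation}\label{eq:harnack}
  \bigl(\cP_{T_c}g(x')\bigr)^2\le e^{\ell+L|x-x'|^2}\,\cP_{T_c}(g^2)(x),
\end{equation}
with $\ell=0$ and $L=C(1+\tau^2\Lambda_N^2)$.
\end{prop}

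\begin{proof}
Fix $\beta$. By the contraction principle and the implicit function theorem,
the equation
\[
  h=\phi(x',\xi)-\phi(x,\xi+h)
\]
has a unique solution $h=h(\xi)$, which is smooth. The equation says that
$X_{T_c}(x,\xi+h)=X_{T_c}(x',\xi)$. It gives $|h|\le C|x-x'|+\frac15|h|$, so
$|h|\le C|x-x'|$. Differentiating it, we find
\begin{equation}\label{eq:Dh}
  \nabla h=\bigl(I+\partial_\xi\phi(x,\xi+h)\bigr)^{-1}
           \bigl(\partial_\xi\phi(x',\xi)-\partial_\xi\phi(x,\xi+h)\bigr).
\end{equation}
Hence $\norm{\nabla h}\le\frac54\cdot\frac25=\frac12$ and
$\norm{\nabla h}_{\HS}\le C\tau\Lambda_N|x-x'|$. Apply Lemma~\ref{lem:shift} to
the function $\xi\mapsto g(X_{T_c}(x,\xi))$. This yields
\[
  \bigl(\E_\xi\,g(X_{T_c}(x',\xi))\bigr)^2
  \le e^{L|x-x'|^2}\,\E_\xi\,g(X_{T_c}(x,\xi))^2 .
\]
Average over $\beta$ and use Jensen's inequality on the left.
\end{proof}

\subsection{Entropy contraction}
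We use the following case of \cite[Theorem~2.1]{BGL}. Let $\mu$ be an absolutely
continuous probability measure on $\R^d$ satisfying
$\Ent_\mu(u^2)\le c\int|\nabla u|^2\dd\mu$. Then for bounded measurable $\psi$,
\begin{equation}\label{eq:BGL}
  \norm{e^{\widetilde\psi}}_{L^2(\mu)}\le\norm{e^\psi}_{L^1(\mu)},\qquad
  \widetilde\psi(x')=\inf_x\bigl\{\psi(x)+|x-x'|^2/c\bigr\}.
\end{equation}

\begin{lemma}\label{lem:hyper}
If \eqref{eq:harnack} holds for some $\ell,L\ge0$, then
$\norm{\cP_t}_{2\to4}^2\le e^\ell$ at the time $t=T_c+4\tau\log(1+8\Thi L)$.
\end{lemma}

\begin{proof}
Run two solutions from $x$ and $x'$ with the same noise for the time $s=t-T_c$.
By \eqref{eq:contraction}, $L|X_s-X_s'|^2\le|x-x'|^2/(4\Thi)$, so
\[
  \bigl(\cP_tg(x')\bigr)^2\le\E\bigl(\cP_{T_c}g(X_s')\bigr)^2
  \le e^{\ell+|x-x'|^2/(4\Thi)}\,\cP_t(g^2)(x).
\]
It suffices to treat bounded $g$ with $\inf g>0$. Put $\psi=\log\cP_t(g^2)$ and
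$c=4\Thi$. The display says that $(\cP_tg)^2\le e^{\ell+\widetilde\psi}$. By
\eqref{eq:LSI} and \eqref{eq:BGL},
$\norm{\cP_tg}_4^2\le e^\ell\norm{\cP_t(g^2)}_1=e^\ell\norm g_2^2$.
\end{proof}

\begin{lemma}\label{lem:halving}
If $\norm{\cP_{T_*}}_{2\to4}\le1$ for some $T_*>0$, then every density $f$ of
finite entropy satisfies
\[
  \Ent_{\pi_N}(f)\le2\int_0^{T_*}\cI_\partial(\cP_s^*f)\dd s,\qquad
  \Ent_{\pi_N}(\cP_t^*f)\le2^{1-t/T_*}\Ent_{\pi_N}(f)\quad(t\ge0).
\]
\end{lemma}

\begin{proof}
Write $P=\cP_{T_*}$, and let $g$ be bounded with $\int e^g\dd\pi_N=1$. By
Jensen's inequality, $\int e^{2Pg}\dd\pi_N\le\norm{Pe^{g/2}}_4^4\le1$. The
variational formula for entropy then gives
\[
  \int g\,P^*f\dd\pi_N=\frac12\int(2Pg)f\dd\pi_N\le\frac12\Ent_{\pi_N}(f).
\]
Taking the supremum over $g$ shows that
$\Ent_{\pi_N}(P^*f)\le\frac12\Ent_{\pi_N}(f)$. The first claim now follows from
Lemma~\ref{lem:dissipation}, and the second from iteration and monotonicity.
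\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\tau=CN^3$, so $T_c=\tau_cN^3$ and $L\le C[1+(N^3\Lambda_N)^2]$. By
Proposition~\ref{prop:harnack} and duality in $L^2$, the measure
$\mu'=\cP_{T_c}(x',\cdot)$ has a density $\rho$ relative to
$\mu=\cP_{T_c}(x,\cdot)$, and $\int\rho^2\dd\mu\le e^{L|x-x'|^2}$. Therefore
\[
  \mathsf{KL}(\mu'\mid\mu)=\int\log\rho\dd\mu'\le\log\int\rho^2\dd\mu
  \le L|x-x'|^2,
\]
which is (i). By Lemma~\ref{lem:hyper} with $\ell=0$, Lemma~\ref{lem:halving}
applies with $T_*=T_c+4\tau\log(1+8\Thi L)$. This proves (ii). If
$\sup_NN^3\Lambda_N<\infty$, then $T_*\le\tau_*N^3$, and the same lemma gives
(iii) with $c_*=(\log2)/\tau_*$.
\end{proof}

\section{Removing the third-derivative hypothesis}\label{sec:free}

The quantity $\Lambda_N$ served only to bound $\norm{\nabla h}_{\HS}$. Because
few harmonic modes are slow, this norm is also bounded by a small constant that
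does not involve $\Lambda_N$.

\begin{lemma}\label{lem:HS}
For the homogeneous chain, $\norm{e^{tA}}_{\HS}^2\le C(N^3/t)^{1/2}$ for all
$t>0$.
\end{lemma}

\begin{proof}
We split into slow and fast modes, as in Nash's argument \cite{Nash}. The
function $y(t)=\norm{e^{tA}}_{\HS}^2$ is nonincreasing and decays
exponentially, so $m=\sup_t\sqrt t\,y(t)$ is finite. Since
$\sin\frac{k\pi}{N+1}\ge\frac{2\min\{k,N+1-k\}}{N+1}$, the matrix $H$ has at
most $2N\sqrt r$ eigenvalues in $[0,r]$. As $\norm{e^{sA}}\le1$, it follows that
\[
  y(s)\le2N\sqrt r+r^{-1}\norm{H^{1/2}e^{sA}}_{\HS}^2 .
\]
Average over $s\in[t,2t]$ and apply \eqref{eq:multiplier}, with its constant
called $C_1$, to the columns of $e^{tA}$. This gives
$y(2t)\le2N\sqrt r+\frac{C_1N}{rt}\,y(t)$. The choice $r=2C_1N/t$ yields
$m\le CN^{3/2}+m/\sqrt2$, so $m\le CN^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \eqref{eq:bridge}, \eqref{eq:derivatives} and Lemma~\ref{lem:HS},
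\[
  \norm{\partial_\xi\phi}_{\HS}
  \le C\varepsilon\int_0^{T_c}\norm{e^{sA}}_{\HS}\dd s
  \le C\varepsilon N^3\le C\theta_0 .
\]
So $\norm{\nabla h}_{\HS}\le C\theta_0$ by \eqref{eq:Dh}, and the proof of
Proposition~\ref{prop:harnack} gives \eqref{eq:harnack} with $L=C$ and
$\ell=C\theta_0^2$. For small $\theta_0$, Lemma~\ref{lem:hyper} provides
$P=\cP_{CN^3}$ with $\norm P_{2\to4}^4\le\frac54$.

We remove the defect as in \cite[Proposition~2.2]{W17}. Let $g$ have mean zero
and $\norm g_2=1$. Averaging the two inequalities $\norm{P(1\pm g)}_4^4\le5$
gives $1+6\norm{Pg}_2^2\le5$. Thus $P$ has norm at most $(2/3)^{1/2}$ on
mean-zero functions, and $u=P^5g$ satisfies
$\norm u_4\le(5/4)^{1/4}(2/3)^2<\frac12$. Since $u$ has mean zero, for every
$a\in\R$,
\[
  \norm{P^5(a+g)}_4^4\le a^4+\tfrac32a^2+\tfrac12|a|+\tfrac1{16}
  \le(a^2+1)^2=\norm{a+g}_2^4 .
\]
Hence $\norm{P^5}_{2\to4}\le1$, and Lemma~\ref{lem:halving} completes the proof.
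\end{proof}

\appendix

\section{Gaussian shift estimate}

\begin{lemma}\label{lem:shift}
Let $\xi$ be a standard Gaussian vector in $\R^d$. Suppose that
$h\in C^1(\R^d;\R^d)$ satisfies $\norm{\nabla h}\le\frac12$ and
$|h|^2+\frac43\norm{\nabla h}_{\HS}^2\le a$ everywhere. Then for measurable
$g\ge0$,
\[
  \bigl(\E\,g(\xi+h(\xi))\bigr)^2\le e^a\,\E\,g(\xi)^2 .
\]
\end{lemma}

\begin{proof}
The maps $\mathrm{id}\pm h$ are orientation-preserving diffeomorphisms. Put
\[
  \rho_\pm=\det(I\pm\nabla h)\exp\bigl(\mp\,\xi\cdot h-\tfrac12|h|^2\bigr).
\]
Changing variables gives $\E[g(\xi+h)^2\rho_+]=\E\,g(\xi)^2$ and $\E\rho_-=1$.
In the product $\rho_+\rho_-$ the first-order terms cancel:
\[
  -\log(\rho_+\rho_-)=|h|^2+\sum_{k\ge1}\frac{\tr\bigl((\nabla h)^{2k}\bigr)}{k}
  \le|h|^2+\norm{\nabla h}_{\HS}^2\sum_{k\ge1}4^{1-k}\le a .
\]
Hence $\E\,g(\xi+h)\le e^{a/2}\,\E[g(\xi+h)\sqrt{\rho_+}\sqrt{\rho_-}]$, and
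Cauchy--Schwarz finishes the proof.
\end{proof}

\section{The steady state and entropy dissipation}\label{app:standard}

The bound \eqref{eq:contraction} and Lemma~\ref{lem:coordinates}, which are used
below, do not involve $\pi_N$.

\begin{proof}[Proof of Proposition~\ref{prop:ness}]
By \eqref{eq:contraction}, for large $t$ the map $\mu\mapsto\mu\cP_t$ is a
strict contraction of the quadratic Wasserstein space. Its fixed point $\pi_N$
is invariant because the $\cP_t$ commute. The same bound gives
$\cP_t(x,\cdot)\to\pi_N$ weakly, and hence uniqueness.

The drift $b$ of \eqref{eq:SDE} satisfies
\[
  [\partial_{p_j},b]=\partial_{q_j}-\Gamma_{jj}\partial_{p_j},\qquad
  [\partial_{q_j},b]=-\sum_{|k-j|\le1}(\partial_{q_j}\partial_{q_k}V_N)\,\partial_{p_k}.
\]
Since the bonds do not vanish, iterated brackets starting from $\partial_{p_1}$
span all directions. By H\"ormander's theorem \cite{Hor}, distributional
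solutions of the Fokker--Planck equation are smooth for $t>0$. In particular
$\pi_N$ has a smooth density.

Now let $X_0$ have law $\pi_N$. Given $X_0$ and $\beta$,
Lemma~\ref{lem:coordinates} represents $X_{T_c}$ as the image of $\xi$ under a
diffeomorphism, so its conditional density is positive and continuous.
Averaging and using Fatou's lemma, we see that the density of $\pi_N$ has a
positive lower semicontinuous version. It is therefore locally bounded below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dissipation}]
By the preceding proof, $f_s=\cP_s^*f$ is smooth for $s>0$. It solves
$\partial_sf_s=\cL^*f_s$, where $\cL^*$ is the formal adjoint of the generator
$\cL$ in $L^2(\pi_N)$. This operator has the same second-order part as $\cL$
and no zeroth-order term. For $\eta>0$, the function
$\Phi_s=(f_s+\eta)\log(f_s+\eta)$ therefore satisfies
$(\partial_s-\cL^*)\Phi_s=-|\nabla_\partial f_s|^2/(f_s+\eta)$.

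Test this against $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$,
$0\le\chi\le1$, and $\chi=1$ near $0$. For $0<r<t$,
\[
  \int\chi_n(\Phi_r-\Phi_t)\dd\pi_N
  +\int_r^t\!\!\int\Phi_s\,\cL\chi_n\dd\pi_N\dd s
  \le\int_r^t\cI_\partial(f_s)\dd s .
\]
The drift grows at most linearly, so $\cL\chi_n\to0$ pointwise and boundedly.
Also $\sup_s\norm{\Phi_s}_1<\infty$, since the entropy is nonincreasing. Let
$n\to\infty$ and then $\eta\to0$, using dominated convergence. Finally let
$r\to0$, using the weak lower semicontinuity of relative entropy.
\end{proof}

\begin{thebibliography}{CEHR18}

\bibitem[BM23]{BM} S.~Becker and A.~Menegaki, \emph{The optimal spectral gap for
regular and disordered harmonic networks of oscillators}, J. Funct. Anal.
\textbf{284} (2023).

\bibitem[BGL01]{BGL} S.~G. Bobkov, I.~Gentil, and M.~Ledoux,
\emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl.
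\textbf{80} (2001), 669--696.

\bibitem[CHL97]{CHL} M.~Capitaine, E.~P. Hsu, and M.~Ledoux, \emph{Martingale
representation and a simple proof of logarithmic Sobolev inequalities on path
spaces}, Electron. Commun. Probab. \textbf{2} (1997), 71--81.

\bibitem[CEHR18]{CEHR} N.~Cuneo, J.-P. Eckmann, M.~Hairer, and L.~Rey-Bellet,
\emph{Non-equilibrium steady states for networks of oscillators}, Electron. J.
Probab. \textbf{23} (2018), no.~55.

\bibitem[EPR99]{EPR} J.-P. Eckmann, C.-A. Pillet, and L.~Rey-Bellet,
\emph{Non-equilibrium statistical mechanics of anharmonic chains coupled to two
heat baths at different temperatures}, Comm. Math. Phys. \textbf{201} (1999),
657--697.

\bibitem[GM06]{GM} B.~Goldys and B.~Maslowski, \emph{Lower estimates of
transition densities and bounds on exponential ergodicity for stochastic PDE's},
Ann. Probab. \textbf{34} (2006), 1451--1496.

\bibitem[Gro75]{Gro} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J.
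Math. \textbf{97} (1975), 1061--1083.

\bibitem[H\"or67]{Hor} L.~H\"ormander, \emph{Hypoelliptic second order
differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[IZ99]{IZ} J.~A. Infante and E.~Zuazua, \emph{Boundary observability for
the space semi-discretizations of the 1-d wave equation}, M2AN Math. Model.
Numer. Anal. \textbf{33} (1999), 407--438.

\bibitem[Lu26]{Lu} J.~Lu, \emph{Log-Sobolev inequalities for boundary-driven
anharmonic chains}, arXiv:2607.13953 (2026).

\bibitem[Men20]{Men} A.~Menegaki, \emph{Quantitative rates of convergence to
non-equilibrium steady state for a weakly anharmonic chain of oscillators},
J. Stat. Phys. \textbf{181} (2020), 53--94.

\bibitem[Nas58]{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem[Nua06]{Nua} D.~Nualart, \emph{The Malliavin calculus and related
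topics}, 2nd ed., Springer, 2006.

\bibitem[PR26]{PR} A.~Porretta and D.~F. Redaelli, \emph{Hypocoercivity
estimates via maximum principle in short and long time scales},
arXiv:2611.26851 (2026).

\bibitem[Ram74]{Ram} R.~Ramer, \emph{On nonlinear transformations of Gaussian
measures}, J. Funct. Anal. \textbf{15} (1974), 166--187.

\bibitem[RLL67]{RLL} Z.~Rieder, J.~L. Lebowitz, and E.~Lieb, \emph{Properties of
a harmonic crystal in a stationary nonequilibrium state}, J. Math. Phys.
\textbf{8} (1967), 1073--1078.

\bibitem[Sal26]{Sal} J.~Salez, \emph{Hyper-contractivity and entropy decay in
discrete time}, arXiv:2602.17305 (2026).

\bibitem[Wan97]{W97} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on
noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109}
(1997), 417--424.

\bibitem[Wan17]{W17} F.-Y. Wang, \emph{Hypercontractivity and applications for
stochastic Hamiltonian systems}, J. Funct. Anal. \textbf{272} (2017),
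5360--5383.

\end{thebibliography}

\end{document}
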